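\documentclass[11pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\codim}{codim}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Modular graded Lie algebras of finite coclass]{The structure of graded Lie algebras\\ of finite coclass in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An infinite-dimensional graded Lie algebra, finitely generated in degree one, has {\em finite coclass} if almost all its homogeneous components are one-dimensional.
Such algebras are soluble in characteristic zero. In positive characteristic they need not be, and Caranti, Newman and Jurman have classified those of coclass one, the algebras {\em of maximal class}.

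We classify the just infinite algebras of arbitrary finite coclass, over every field of characteristic $p>0$, including $p=2$.
The insoluble ones are precisely the algebras obtained from insoluble algebras of maximal class by finitely many inflations and wreath products.
In particular, their coclass exceeds one by a sum of distinct positive powers of $p$.
The soluble ones are analogues of uniserial space groups, and are built by the same operations from two explicit algebras of dimensions $1$ and $p+1$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

In this paper a {\em graded Lie algebra} is a Lie algebra
\[
L=\bigoplus_{i=1}^{\infty}L_i
\]
over a field $\F$, generated by its finite-dimensional component $L_1$.
Its Lie powers $L^j=\bigoplus_{i\ge j}L_i$ will be called its {\em tails}.
When $L$ has infinite dimension, its {\em coclass} is
\[
\cc(L)=\sum_{i\ge1}(\dim L_i-1),
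\]
the limit of the difference between the dimension and the nilpotency class of $L/L^j$.
The algebras of coclass one are said to be {\em of maximal class}.
An algebra of finite coclass has a largest finite-dimensional graded ideal, and the quotient by that ideal is centerless.
For such algebras, being centerless is equivalent to being {\em just infinite}, in the sense that every nonzero graded ideal contains a tail.
The basic problem of coclass theory is to find the just infinite algebras of finite coclass.

The problem comes from group theory.
The coclass conjectures of Leedham-Green and Newman~\cite{LGN}, whose proof was completed in~\cite{LG,Sha:coclass}, imply that pro-$p$ groups of finite coclass are soluble.
The just infinite ones are uniserial $p$-adic space groups, and their point groups lie in certain iterated wreath products, see~\cite{LGM}.
Analogues of the conjectures were proved for restricted Lie algebras by Riley and Semple~\cite{RS}, and for graded Lie algebras of characteristic zero by Shalev and Zelmanov~\cite{SZ}.

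From now on $\F$ has characteristic $p>0$.
Here the conjectures fail, because Shalev~\cite{Sha:max} found insoluble algebras of maximal class.
Caranti, Mattarei and Newman~\cite{CMN} produced uncountably many more by a process called {\em inflation}.
The algebras of maximal class were then classified by Caranti and Newman~\cite{CN} for $p$ odd, and by Jurman~\cite{Ju:maximal} for $p=2$.
The subsequent literature has kept the coclass equal to one and changed the grading, placing the two generators in degrees $1$ and $n$.
It covers $n=2$ in~\cite{CVL00,CVL03} and, under an assumption on the initial structure of the algebra, $n=p$ and $n<p/4$ in~\cite{IMS,MU}.

Our goal is to extend the classification of~\cite{CN,Ju:maximal} from coclass one to every finite coclass.
The outcome is that higher coclass brings no new source of insolubility: every insoluble just infinite algebra is built from one of maximal class in finitely many explicit steps.
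One consequence is that the coclass of such an algebra is never among $2,\ldots,p$.
We also determine the soluble just infinite algebras.

Our method has points in common with the paper~\cite{AJM} of Avitabile, Jurman and Mattarei.
They study a thin Lie algebra through a quotient of maximal class.
Relations found in that quotient are applied to elements of much higher degree, the resulting expansions are evaluated by Lucas' theorem, and a $\Z^2$-grading eliminates most terms.
We too apply relations to elements of high degree, and that grading enters the proof of Proposition~\ref{prop:periodic}.
Quotients of maximal class are too small for our purpose.
We use instead the {\em deflations} of~\cite{CMN}, which are formed from the components of degree divisible by a large power of $p$, and have maximal class whatever the coclass of $L$ may be.
A tail of $L$ splits into finitely many uniserial modules for a deflation, and the relations of the deflation restrict those modules severely.

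Two other ideas have served as guides, although we use neither result.
The Albert-Frank-Shalev and Bi-Zassenhaus algebras are finitely presented up to central and second central elements~\cite{Car,Ju:presentations}, which suggested the second step in the proof of Proposition~\ref{prop:periodic}.
Truncated polynomial rings enter in the way one expects from Block's theorem on differentiably simple rings~\cite{Block}.

Section~\ref{sec:main} contains the constructions and the statements, together with the one substantial result which we quote, the classification in coclass one.
Section~\ref{sec:arrays} sets up a calculus for the structure constants of a tail.
In Section~\ref{sec:modules} we study uniserial modules for algebras of maximal class.
The insoluble case is settled in Section~\ref{sec:proof}, and the much easier soluble case in Section~\ref{sec:soluble}.

\section{Main results}\label{sec:main}

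Operators act on the right, and long Lie brackets are left-normed.
The letters $q$ and $Q$ always denote powers of $p$, possibly equal to one.

Let $M$ be an algebra of maximal class.
Its {\em two-step centralizers} are the one-dimensional spaces $C_i=C_{M_1}(M_i)$, for $i\ge2$.
We call $M$ {\em inflated} if $C_i=C_2$ whenever $p\nmid i$.
By~\cite[Proposition~7.4]{CMN} this agrees with the usual meaning.
The metabelian algebra, where all $C_i$ coincide, is inflated.

\begin{theorem}[\cite{CN,Ju:maximal}]\label{thm:CNJ}
An algebra of maximal class which is not inflated has exactly two distinct two-step centralizers.
Its sequence of two-step centralizers is eventually periodic, with a period of the form $p^b$, or $p^b-1$, or, when $p=2$, of the form $2^b-2$, where $b\ge2$.
\end{theorem}

Indeed, those papers show that such an algebra is a soluble limit of Albert-Frank-Shalev algebras, an Albert-Frank-Shalev algebra, or a Bi-Zassenhaus loop algebra.
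The three periods are read off the sequences of constituent lengths given in~\cite[Section~4]{CN} and~\cite{Ju:BZ} (for the latter, see also~\cite[Remark~4.3]{AJM}).

We now extend inflation to arbitrary graded Lie algebras.
Let $O=\F[\eps]/(\eps^p)$, and write $\eps^{(s)}=\eps^s/s!$ for $0\le s<p$.
For a graded Lie algebra $G$, possibly of finite dimension, consider the {\em wreath product}
\[
W(G)=\F\partial\ltimes(G\otimes O),\qquad [g\otimes f,\partial]=g\otimes df/d\eps.
\]
We give degree $1$ to $\partial$, and degree $pa-s$ to $G_a\otimes\eps^{(s)}$.
Choose a nonzero subspace $U$ of $G_1$ and an element $w$ such that $G_1=U+\F w$.
Set $I=U+G^2$ and $z=\partial+w\otimes\eps^{(p-1)}$.
The subalgebra
\[
L=\F z\oplus(I\otimes O)
\]
of $W(G)$ is an {\em inflation} of $G$ with respect to $U$.
If $U=G_1$ it is the whole wreath product.
If $G$ has maximal class and $\dim U=1$ it is the inflation of~\cite{CMN}.

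For $g\in I$ and $s>0$ we have
\[
[g\otimes\eps^{(s)},z]=g\otimes\eps^{(s-1)}
\quad\text{and}\quad
[g\otimes1,L_1]=[g,G_1]\otimes\eps^{(p-1)}.
\]
These formulas show that $L$ is generated by $L_1$, and that $L$ is centerless if $G$ is.
Clearly $L$ is soluble if and only if $G$ is.
If $G$ has infinite dimension, then
\begin{equation}\label{eq:coclass}
\cc(L)=1+p\bigl(\cc(G)-\codim U\bigr),
\end{equation}
where $\codim U\in\{0,1\}$ is taken in $G_1$.

\begin{theorem}\label{thm:main}
Over any field of positive characteristic, the insoluble just infinite graded Lie algebras of finite coclass are precisely the algebras obtained from insoluble algebras of maximal class by finitely many inflations.
\end{theorem}

\begin{cor}\label{cor:main}
Let $L$ be an insoluble just infinite graded Lie algebra of finite coclass $r$, and let $d=\dim L_1$. Then
\begin{enumerate}
\item $r=1+p^{k_1}+\cdots+p^{k_{d-2}}$ with $0<k_1<\cdots<k_{d-2}$, and all such values occur;
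\item $L^r\cong M^r$, with the degrees preserved, for some algebra $M$ of maximal class.
\end{enumerate}
\end{cor}

\begin{proof}
By Equation~\eqref{eq:coclass}, inflation with respect to a hyperplane multiplies $r-1$ by $p$, and it preserves $d$.
Passing to the wreath product replaces $r-1$ with $p(r-1)+p$, and $d$ with $d+1$.
This gives~(1).

We prove~(2) by induction on the number of inflations, and we may assume $r>1$.
Let $L$ be an inflation of $G$, and set $m=\max(\cc(G)-1,1)$.
Then $G^{m+1}\cong H^{m+1}$ for some $H$ of maximal class.
If $M$ is an inflation of $H$ with respect to a one-dimensional subspace, then $L^{pm+1}=G^{m+1}\otimes O\cong M^{pm+1}$.
Finally, $pm+1\le r$ by Equation~\eqref{eq:coclass}.
\end{proof}

For the soluble case we borrow a term from space groups.
A {\em point algebra} is a pair $(P,V)$, where $P$ is a finite-dimensional graded Lie algebra, and $V=\bigoplus_{i\in\Z}V_i$ is a faithful graded $P$-module with $\dim V_i=1$ and $V_iP_1=V_{i+1}$ for all $i$.
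We obtain new point algebras by shifting the grading of $V$, and by letting an inflation of $P$ act on $V\otimes O$, which is graded by the same rule as $P\otimes O$.
Two point algebras with $V=\F[t,t^{-1}]$ are given by the spans
\begin{equation}\label{eq:basic}
\langle t\rangle
\qquad\text{and}\qquad
\langle t^2\,d/dt,\ t,\ t^2,\ \ldots,\ t^p\rangle.
\end{equation}

\begin{theorem}\label{thm:soluble}
Over any field of positive characteristic the following hold.
\begin{enumerate}
\item Every point algebra is obtained from one of the two in~\eqref{eq:basic} by finitely many inflations and shifts.
\item The soluble just infinite graded Lie algebras of finite coclass are precisely the following subalgebras of $P\ltimes V$, where $(P,V)$ is a point algebra: those generated by a subspace of $P_1\oplus V_1$ which projects onto $P_1$ and is not of the form $\{u+vu:u\in P_1\}$ with $v\in V_0$.
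\end{enumerate}
\end{theorem}

We do not claim that the lists in Theorems~\ref{thm:main} and~\ref{thm:soluble} are free of repetitions.
Like~\cite{CN,Ju:maximal}, they concern infinite-dimensional graded algebras only.

\section{Weighted shifts and arrays}\label{sec:arrays}

For a sequence $f(i)$ in $\F$ set $\Delta f(i)=f(i)-f(i+1)$. Then
\[
\Delta^Qf(i)=f(i)-f(i+Q)
\quad\text{and}\quad
\Delta^{Q-1}f(i)=\sum_{l=0}^{Q-1}f(i+l).
\]
We call $f$ {\em $p$-periodic} if it is eventually periodic with a power of $p$ as a period.
Equivalently, $\Delta^kf$ is eventually zero for some $k$.
A sequence is $p$-periodic if and only if its restrictions to all residue classes modulo a given $Q$ are.

Let $V$ have basis $v_i$, for $i\ge i_0$.
A {\em weighted shift} of degree $d$ is an operator $f\colon v_i\mapsto f(i)v_{i+d}$, and the scalars $f(i)$ are its {\em weights}.
We write $S$ for the shift $v_i\mapsto v_{i+1}$.
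The commutator $[f,S]$ has weights $\Delta f$, so $f$ commutes with $S$ only if it is a multiple of $S^d$.

We will use Jacobson's formula in the following form.
In an associative algebra of characteristic $p$, the difference between $(A+B)^p$ and $A^p+B^p+[B,A,\ldots,A]$, with $p-1$ entries $A$, is a combination of Lie monomials of degree $p$ involving $B$ at least twice.

\begin{lemma}\label{lemma:commuting}
Let $f$ be a weighted shift of degree $d\ge1$. Set $f_0=f$ and $f_{k+1}=[f_k,S]$, and suppose that the $f_k$ commute with each other. Then
\begin{enumerate}
\item if $d=1$, either $f$ has at most one nonzero weight, or $f_{Q-1}^{\,p}$ is a nonzero multiple of $S^{pQ}$ for some $Q$;
\item the weights of $f$ are $p$-periodic;
\item if all $f_k$ are nilpotent, the weights of $f$ are eventually zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=1$.
Because $[S,f_k,f_k]=0$, the operator $f_k^{\,p}$ commutes with $S$, and hence is a multiple of $S^{p(k+1)}$.
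Suppose that $f_{Q-1}^{\,p}=0$ for all $Q$.
Since $[f_k,S^Q]=f_{k+Q}$, Jacobson's formula and induction give $(S+\lambda f)^Q=S^Q+\lambda f_{Q-1}$, where $\lambda$ is an indeterminate.
Therefore, the polynomial $\prod_{l=0}^{Q-1}\bigl(1+\lambda f(i+l)\bigr)$ has degree at most one, for all $i$ and $Q$.
This proves~(1), and also~(2) for $d=1$, because $f_{Q-1}^{\,p}$ commutes with $f$.

For arbitrary $d$ take $Q\ge d$.
On the span of the $v_i$ with $i$ in one residue class modulo $Q$, the operator $f_{Q-d}$ is a weighted shift of degree one with respect to the shift $S^Q$.
By the previous case $\Delta^{Q-d}f$ is $p$-periodic, and hence so is $f$.

If $f$ is not eventually zero, then by~(2) some $\Delta^kf$ is eventually a nonzero constant, and $f_k$ is not nilpotent. This proves~(3).
\end{proof}

An {\em array} is a function $c(i,j)\in\F$, defined for $i\ge i_0$ and $j\ge j_0$, such that
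\begin{equation}\label{eq:Pascal}
c(i,j)=c(i+1,j)+c(i,j+1).
\end{equation}
Its $j$th {\em row} is the sequence $c(\cdot,j)$.
Each row is obtained by applying $\Delta$ to the previous one, and so
\begin{equation}\label{eq:expansion}
c(i,j+t)=\sum_{l=0}^{t}(-1)^l\binom tl c(i+l,j).
\end{equation}
The same holds with the roles of the two variables interchanged.
Two arrays have the same {\em germ} if they agree whenever both $i$ and $j$ are large.
The germ of $c$ is zero if and only if some row, and then every row, is $p$-periodic.
In particular, two arrays have the same germ if their $j$th rows eventually agree for one value of $j$.

An array defined for $i,j\ge n\ge 1$ is a {\em Lie array} if the rules
\begin{equation}\label{eq:table}
[e_i,z]=e_{i+1},\qquad [e_i,e_j]=c(i,j)e_{i+j}
\end{equation}
define a Lie algebra with basis $z,e_n,e_{n+1},\ldots$
This means that $c$ is alternating and
\begin{equation}\label{eq:Jacobi}
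c(i,j)c(i+j,k)-c(i,k)c(i+k,j)=c(j,k)c(i,j+k).
\end{equation}
When $n=1$ this algebra has maximal class.
By Equation~\eqref{eq:expansion} with $t=q$, the function $(a,b)\mapsto c(qa,qb)$ is again a Lie array.
For $q\ge n$ it is defined for all $a,b\ge1$.
It then yields an algebra of maximal class, with basis $z_q,e_q,e_{2q},\ldots$, where $z_q$ acts as $(\ad z)^q$.
Following~\cite{CMN} we call this algebra the {\em $q$-deflation}.

\begin{lemma}\label{lemma:arrays}
Let $c$ be an array with nonzero germ.
\begin{enumerate}
\item If an array $c'$ satisfies $c(i,j)c'(i+j,k)=0$ for all large $i,j,k$, then its germ is zero.
\item Let $c$ be a Lie array, and let the sequence $g$ satisfy $c(i,j)g(i+j)=g(i)c(i+d,j)$ for all large $i,j$.
If $d=0$ then $g$ is eventually constant, and if $d=1$ then $g$ is eventually zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a nonzero entry $c(i,j)$ with $i,j$ large.
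By Equation~\eqref{eq:Pascal} it starts an infinite path of nonzero entries, in which each step increases one index by one.
Along the path $i+j$ takes all large values, which gives~(1).
In~(2) with $d=0$ we have $g(i)=g(i+j)=g(j)$ at each point of the path.
Consecutive points share an index, and so $g(i+j)$ is constant along it.

Now let $d=1$, and view $g$ as a weighted shift of degree one on the span $J$ of the $e_i$ with $i$ large.
The hypothesis says that $g$ lies in the centroid of $J$, that is, $[u,v]g=[ug,v]$ for $u,v\in J$.
Because $S=\ad z$ is a derivation of $J$, the iterated commutators of $g$ with $S$ lie in the centroid as well.
Elements of the centroid commute on $[J,J]$, which is nonzero and $S$-invariant, and hence is spanned by the $e_i$ from some point on.
We apply Lemma~\ref{lemma:commuting}(1) there.
Its second alternative would give $c(i,j)=c(i+pQ,j)$ for large $i,j$, and so the germ of $c$ would be zero.
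\end{proof}

We close this section with a criterion for recognizing inflations.
Two homogeneous operators on a graded space have the same {\em germ} if they agree in all large degrees.

\begin{lemma}\label{lemma:recognition}
Let $P$ be a graded Lie algebra of germs of operators on a graded space $V$, with $\dim V_i=1$ and $V_iP_1=V_{i+1}$ for large $i$.
Suppose that $C_{P_1}(V_i)$ is the same nonzero space $U$ for all large $i$ not divisible by $p$.
Then $P$ is an inflation of a graded Lie algebra $G$ of germs of operators on $V'=\bigoplus_aV_{pa}$, and $V\cong V'\otimes O$ as modules in large degrees.
If the hypotheses hold for all $i\in\Z$, the same is true with operators in place of germs.
\end{lemma}

\begin{proof}
Choose $z$ with $P_1=U\oplus\F z$.
For $a$ large and $0\le s<p$ the map $z^s\colon V_{pa-s}\to V_{pa}$ is bijective, and we denote the preimage of $v$ by $v\otimes\eps^{(s)}$.
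For $u\in P_1$ let $u'$ be the restriction of $uz^{p-1}$ to $V'$, and let $G$ be the Lie algebra generated by these operators, placed in degree one.
Then $u\in U$ acts as $u'\otimes\eps^{(p-1)}$, and $z$ acts as $\partial+z'\otimes\eps^{(p-1)}$.
These elements generate an inflation of $G$.
It equals $P$ because $W(G)$ acts faithfully, as one sees by evaluating on $V'\otimes1$ and $V'\otimes\eps$.
\end{proof}

\section{Preliminary work on modules for algebras of maximal class}\label{sec:modules}

In this section $T$ is an algebra of maximal class given by a Lie array $c$ with $n=1$, and $y=e_1$.
A {\em uniserial module} for $T$ is a module with basis $v_i$, for $i\ge i_0$, such that
\[
v_iz=v_{i+1},\qquad v_iy=\alpha(i)v_{i+1}.
\]
Thus $z$ acts as $S$, and $e_j$ acts as the weighted shift of degree $j$ with weights $\alpha_j=\Delta^{j-1}\alpha$.
Replacing $y$ with another element of $T_1\setminus\F z$ applies an invertible affine map to the values of $\alpha$, and does not affect any periodicity property.
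Let $\mathcal U$ be the universal enveloping algebra of $T$.

\begin{lemma}\label{lemma:central}
A homogeneous central element of $\mathcal U$ of degree $d>0$ acts on a uniserial module as a multiple of $S^d$.
If this multiple is not zero, then $\alpha$ has period $d$.
\end{lemma}

\begin{proof}
The element commutes with $z$, which gives the first assertion, and with $y$, which gives the second.
\end{proof}

We first treat inflated algebras.

\begin{prop}\label{prop:inflated}
Suppose that $[e_i,y]=0$ whenever $p\nmid i$.
Then in any uniserial module $\alpha$ either has period $p$, or eventually vanishes outside a single residue class modulo $p$.
\end{prop}

\begin{proof}
Set $y_k=e_{1+pk}$ for $k\ge0$.
Row $1+pk$ of $c$ is $\Delta^{pk}c(\cdot,1)$, and so $[e_i,y_k]=0$ whenever $p\nmid i$.
In particular, the $y_k$ commute, and $[e_i,y_k,y_k]=0$ for all $i$.
Also, with $j=1+pk$ we have $[z,y_k,y_k]=-c(j+1,j)e_{2j+1}=0$.
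This is clear for $p$ odd, and for $p=2$ it follows from $c(j+1,j)=c(j+2,j)+c(j+1,j+1)$.
Hence $(\ad y_k)^2=0$, and $y_k^p$ is central in $\mathcal U$.

Assume that neither conclusion holds.
By Lemma~\ref{lemma:central}, $y^p$ acts as zero.
Lie monomials of degree $p$ involving $y$ at least twice vanish in $T$, and so $(z+\lambda y)^p$ acts as $z^p+\lambda e_p$.
Thus $\prod_{l=0}^{p-1}\bigl(1+\lambda\alpha(i+l)\bigr)$ has degree at most one, and the points of the support of $\alpha$ are at least $p$ apart.

Let $i$ and $i+m$ be consecutive points of the support.
If $p\nmid m+1$, applying the relation $[y,e_{m+1}]=0$ to $v_i$ and using $\alpha(i+m+1)=0$ we find
\[
0=\alpha(i)\alpha_{m+1}(i+1)=(-1)^{m-1}m\,\alpha(i)\alpha(i+m).
\]
Hence $m\equiv0$ or $-1\pmod p$ in all cases.
By our assumption the latter occurs infinitely often, and so the support meets every residue class modulo $p$ infinitely often.
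Taking the least $k$ with $\alpha(i+pk)\ne0$ we see that
\begin{equation}\label{eq:nonzero}
\text{for each $i$ there is $k$ such that $v_iy_k\neq0$.}
\end{equation}

Let $\mathcal A$ be the commutative algebra of operators, without identity, generated by the $y_k$.
It is closed under commutation with $S^p$, because $[y_k,S^p]=y_{k+1}$.
Therefore, if $f\in\mathcal A$ is homogeneous of degree divisible by $p$, then Lemma~\ref{lemma:commuting} applies to $f$ on each residue class modulo $p$, with $S^p$ as the shift.

We claim that each $y_k^p$ acts as zero.
Otherwise all weights of $y_k$ are nonzero, by Lemma~\ref{lemma:central}.
Since $y$ commutes with $y_k$, the support of $\alpha$ then has period $1+pk$.
It is also the support of the weights of $yy_k^{p-1}$, which are $p$-periodic by Lemma~\ref{lemma:commuting}(2).
Hence it contains all large integers, which is false.

Consequently, every element of $\mathcal A$ is nilpotent.
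By~\eqref{eq:nonzero} there is a nonzero product $f$ of $p$ of the operators $y_k$.
By Lemma~\ref{lemma:commuting}(3) there is a largest $i$ with $v_if\ne0$.
But then $v_ify_k=v_iy_kf=0$ for all $k$, against~\eqref{eq:nonzero}.
\end{proof}

\begin{cor}\label{cor:inflated}
Suppose that $T$ and all its deflations are inflated.
Then, in any uniserial module and for any $Q$, there is at most one residue class modulo $Q$ on which $\alpha$ is not $p$-periodic.
\end{cor}

\begin{proof}
We use induction on $Q$, the case $Q=1$ being trivial.
We may take $y\in C_2$, and by Proposition~\ref{prop:inflated} we may assume that $\alpha$ eventually vanishes outside a class $r+p\Z$.
The vectors $v_{r+pm}$ span a uniserial module for the $p$-deflation of $T$.
On it $e_p$ has weights $\sum_{l=0}^{p-1}\alpha(r+pm+l)$, which equal $\alpha(r+pm)$ for large $m$.
The induction hypothesis for this module and $Q/p$ gives the conclusion.
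\end{proof}

The next result deals with the insoluble algebras of Theorem~\ref{thm:CNJ}.

\begin{prop}\label{prop:periodic}
Suppose that $T$ is insoluble, has exactly two distinct two-step centralizers, and that its sequence of two-step centralizers is eventually periodic.
Then in any uniserial module $\alpha$ is eventually periodic.
\end{prop}

\begin{proof}
Since $z$ lies in neither two-step centralizer, we may choose $y$ so that those are $\F y$ and $\F x$, with $z=x+y$.
The first row of $c$ is periodic from some point $n_0$ on, and hence so are all rows.
As $c$ is alternating, there is an even $N$ which is a period of $c(i,j)$ in each variable for $i,j\ge n_0$.
The germ of $c$ is nonzero because $T$ is insoluble.
Suppose that $\alpha$ is not eventually periodic.

\smallskip
{\em Step 1: we may assume that $\alpha$ takes only the values $0$ and $1$.}
As in~\cite[Section~4]{AJM}, the algebra $T$ is $\Z^2$-graded by the degrees in $x$ and in $y$.
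Write $(x+\lambda y)^Q=\sum_b\lambda^bu_b$ with $u_b\in\mathcal U$.
Commutation with this element is $\bigl(\ad(x+\lambda y)\bigr)^Q$.
Hence $[x,u_b]$ and $[y,u_b]$ belong to $T_{Q+1}$, and they have degrees $b$ and $b+1$ in $y$.
Because $\dim T_{Q+1}=1$, the element $u_b$ is central except for at most two consecutive values of $b$.
The central ones act as zero, by Lemma~\ref{lemma:central}.
Therefore, the nonzero polynomial
\[
\prod_{l=0}^{Q-1}\bigl(1-\alpha(i+l)+\lambda\alpha(i+l)\bigr)
\]
has at most one nonzero root, counted with multiplicity.
As $i$ and $Q$ are arbitrary, at most one term of $\alpha$ lies outside $\{0,1\}$, and we pass to a submodule which avoids it.

\smallskip
{\em Step 2: relations of bounded degree almost suffice.}
A {\em word} is a function $\beta$ from an interval of $\Z$ to $\{0,1\}$. Set $\beta_j=\Delta^{j-1}\beta$ and
\[
R_{j,k}(i)=\beta_j(i)\beta_k(i+j)-\beta_k(i)\beta_j(i+k)-c(j,k)\beta_{j+k}(i)
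\]
for $j,k\ge1$.
This expression involves only $\beta(i),\ldots,\beta(i+j+k-1)$.
Call $\beta$ {\em admissible} if these expressions vanish wherever they are defined. Thus $\alpha$ is admissible.
We claim that there is an integer $K$ with the following property:
{\em a word defined on $\Z$ is admissible if all its subwords of length $K$ are, and it has arbitrarily long admissible subwords.}

Write $N=QN'$ with $p\nmid N'$, and set $m=2Q$ and $n_1=\max(m,n_0)$.
Fix $i,j>n_1$ with $c(i,j)\ne0$, and take $K=i+j+2N+n_1$.
Let $\beta$ be a counterexample.
On a space with basis indexed by $\Z$, let $E_a$ be the weighted shift of degree $a$ with weights $\beta_a$.
Then $R_{a,b}$ is the sequence of weights of the operator $[E_a,E_b]-c(a,b)E_{a+b}$, which we denote by the same symbol, and
\[
[R_{a,b},S]=R_{a+1,b}+R_{a,b+1}.
\]
Let $d>K$ be the least value of $a+b$ with $R_{a,b}\ne0$, and set $\Phi_t(b)=(-1)^bR_{d+t-b,b}$ for $1\le b<d+t$.
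The last formula reads $\Phi_{t+1}(b)-\Phi_{t+1}(b+1)=[\Phi_t(b),S]$.
Since $\Phi_{-1}=0$, the operator $\rho=\Phi_0(b)$ is independent of $b$, and it is nonzero.
Hence the $m$th difference of $\Phi_m(b)$ with respect to $b$ is constant, equal to the $m$-fold commutator $\rho_m$ of $\rho$ with $S$.
From the polynomial identity $(1-\xi^N)^2=(1-\xi)^m(1+\xi+\cdots+\xi^{N'-1})^m$ we obtain
\begin{equation}\label{eq:second_difference}
\Phi_m(b)-2\Phi_m(b+N)+\Phi_m(b+2N)=(N')^m\rho_m.
\end{equation}

Suppose that $a_1,a_2,a_3>m$ and $a_1+a_2+a_3=d+m$.
Then the sum of any two of them is less than $d$.
Comparing the Jacobi identity for $E_{a_1},E_{a_2},E_{a_3}$ with that in $T$ we get
\[
\sum_{\text{cyclic}}(-1)^{a_3}c(a_1,a_2)\Phi_m(a_3)=0.
\]
Let $k=d+m-i-j-2N>n_1$, and add the instances of this equation for the triples
\begin{gather*}
(i+N,j+N,k),\qquad (i,j+N,k+N),\\
(i+N,j,k+N),\qquad (i,j,k+2N),
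\end{gather*}
with signs $+,-,-,+$.
The coefficients are the same in all four instances.
The terms involving $\Phi_m$ at $i$, $i+N$, $j$ and $j+N$ cancel, and Equation~\eqref{eq:second_difference} leaves $c(i,j)(N')^m\rho_m=0$.
Thus $\Delta^m$ annihilates the weights of $\rho$.
A long admissible subword of $\beta$ provides $m$ consecutive zero weights, and so $\rho=0$.
This contradiction proves the claim.

\smallskip
{\em Step 3: splicing.}
After dropping an initial segment, every subword of $\alpha$ of length $K$ occurs infinitely often.
Since $\alpha$ is not eventually periodic, one such subword $Z$ is followed by $0$ in some place and by $1$ in another.
(This is the classical observation of Morse and Hedlund~\cite{MH}.)
Hence there are finite words $A$ and $B$, beginning with $0$ and $1$ respectively, and both ending in $Z$, such that $ZA$ and $ZB$ are subwords of $\alpha$.

Let $X$ be any concatenation of copies of $A$ and $B$ which is infinite to the left.
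Continue it with the part of $\alpha$ which follows an occurrence of $Z$.
Step~2 applies to the resulting word, and so $X$ is admissible.
The same holds for $XA$ and $XB$, and hence both $X0$ and $X1$ are admissible.

Write $X=(\ldots,\beta(-2),\beta(-1))$.
The expression $R_{j,1}(-j)$ is an affine function of the next letter $\beta(0)$, and vanishes for two of its values.
Thus the coefficient of $\beta(0)$ is zero, which means
\[
\beta(-j)+\sum_{l=1}^j(-1)^{l}\binom{j-1}{l-1}\beta(-l)=c(j,1)
\qquad\text{for all $j\ge1$.}
\]
In terms of the power series $X(t)=\sum_{l\ge1}\beta(-l)t^l$ this says
\[
X(t)+X\bigl(t/(t-1)\bigr)=\sum_{j\ge1}c(j,1)t^j.
\]
The right-hand side does not depend on $X$.
Because $AB\ne BA$ there are two distinct concatenations $X$ and $Y$, and $D(t)=X(t)-Y(t)\ne0$ satisfies $D\bigl(t/(t-1)\bigr)=-D(t)$.
Using $XA$ and $YA$ instead, we see that $t^sD(t)$ satisfies the same equation, where $s>0$ is the length of $A$.
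It follows that $(t-1)^s=1$, which is absurd.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We saw in Section~\ref{sec:main} that inflation preserves the class of insoluble just infinite algebras of finite coclass.
The converse part of Theorem~\ref{thm:main} rests on the following fact.

\begin{prop}\label{prop:centralizers}
Let $L$ be an insoluble just infinite graded Lie algebra with $1<\cc(L)<\infty$.
Then $C_{L_1}(L_i)$ is the same for all large $i$ not divisible by $p$.
\end{prop}

In Subsection~\ref{subsec:initial} we attach a Lie array to $L$.
In Subsections~\ref{subsec:periodic} and~\ref{subsec:inflated} we show that its germ comes from an algebra of maximal class, with two cases according to the deflations of $L$.
Subsection~\ref{subsec:degree_one} examines the action of $L_1$ and proves Proposition~\ref{prop:centralizers}.
An induction on the coclass in Subsection~\ref{subsec:final} then finishes the proof.

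\subsection{Initial considerations}\label{subsec:initial}
Both the hypotheses and the conclusion of Proposition~\ref{prop:centralizers} are insensitive to field extensions.
Hence we assume $\F$ uncountable until Subsection~\ref{subsec:final}.

Let $L$ be any graded Lie algebra of finite coclass, with $\dim L_i=1$ for $i\ge n$.
Choose $z\in L_1$ outside the countably many hyperplanes $C_{L_1}(L_i)$ with $i\ge n$, and let $e_n$ span $L_n$.
Then~\eqref{eq:table} defines elements $e_i$ and a Lie array $c$.
If the germ of $c$ is zero, then some tail of $L$ is abelian.
Otherwise the derived algebra of each tail contains a tail, and so $L$ is insoluble.

Now let $L$ be insoluble and just infinite, so that the germ of $c$ is nonzero.
The elements which centralize some tail form a graded ideal.
It contains no $e_j$, because no row of $c$ is eventually zero, and therefore it is zero.
Thus, {\em the adjoint action represents $L$ faithfully by germs of operators.}

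\begin{lemma}\label{lemma:tail}
The germ of $c$ is the germ of a Lie array defined for all $i,j\ge1$.
\end{lemma}

The proof occupies the next two subsections.
For $q\ge n$ let $T(q)$ be the $q$-deflation.
The elements $e_i$ with $i$ in one residue class modulo $q$ span a uniserial module for $T(q)$.
The sequences $\alpha$ of these $q$ modules are the restrictions of the row $c(\cdot,q)$ to the residue classes.

\subsection{An insoluble deflation which is not inflated}\label{subsec:periodic}
Suppose that some $T(q)$ is insoluble and not inflated.
By Theorem~\ref{thm:CNJ} and Proposition~\ref{prop:periodic}, the row $c(\cdot,q)$ has some period $N$ from some point on.
All later rows have period $N$ from the same point on.
As $c$ is alternating, it has period $N$ in each variable when both are large.
Extend this part of $c$ periodically to all $i,j\ge1$.
The extension is alternating and satisfies~\eqref{eq:Pascal} and~\eqref{eq:Jacobi}, since every instance of those conditions coincides with one having large indices.
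This proves Lemma~\ref{lemma:tail} in this case.

\subsection{All large deflations inflated}\label{subsec:inflated}
In the remaining case each $T(q)$ is inflated or soluble.
If one is soluble, its array has zero germ, and so $T(Q)$ is metabelian for all large $Q$.
In any event we can fix $q\ge n$ such that $T(Q)$ is inflated for all $Q\ge q$.

For $Q\ge q$ and $r,s\in\Z$, let $c_{r,s}$ be the germ of the array
\[
(a,b)\mapsto c(r+Qa,s+Qb).
\]
These germs lie in a vector space, and as a function of $(r,s)$ they satisfy Equations~\eqref{eq:Pascal} and~\eqref{eq:expansion}.
Whether $c_{r,s}$ vanishes depends only on $r$ and $s$ modulo $Q$, and is symmetric in $r$ and $s$.

Let $\Sigma_Q\subseteq\Z/Q\Z$ be the set of those $r$ with $c_{r,q}\ne0$.
These are the classes on which the row $c(\cdot,q)$ is not $p$-periodic.
Hence $\Sigma_Q$ is not empty, and reduction maps $\Sigma_{pQ}$ onto $\Sigma_Q$.
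By Corollary~\ref{cor:inflated} we have $|\Sigma_Q|\le q$.
The inverse limit $\Sigma$ of these sets is therefore a finite nonempty set of $p$-adic integers, which maps onto each $\Sigma_Q$.

\begin{lemma}\label{lemma:integers}
The elements of $\Sigma$ are ordinary integers, and are less than $q$.
\end{lemma}

\begin{proof}
Let $Q=p^k$, and let $\Lambda$ be the set of $l$ with $0\le l<Q$ and $c_{q+l,q}\ne0$.
Write such integers with $k$ digits in base $p$, and order them digitwise.
By symmetry, an integer $t$ with $0\le t<Q$ lies in $\Lambda$ precisely when
\[
c_{q,q+t}=\sum_{l\in\Lambda}(-1)^l\binom tl c_{q+l,q}
\]
is nonzero.
Let $l$ be a minimal element of $\Lambda$.
For each of the other elements of $\Lambda$ mark one position where its digit exceeds that of $l$.
At most $q-1$ positions are marked.
If $t$ is obtained from $l$ by increasing one unmarked digit, then by Lucas' theorem the above sum has exactly one nonzero term, and so $t\in\Lambda$.
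As $|\Lambda|\le q$, fewer than $2q$ digits of $l$ differ from $p-1$.
The same bound then holds for every element of $\Lambda$.
Since $Q$ is arbitrary, for $\sigma\in\Sigma$ almost all digits of $\sigma-q$ equal $p-1$, and hence $\sigma-q$ is a negative integer.
\end{proof}

Set $h=\max\Sigma<q$ and $\ell=q+\min\Sigma$.
From now on fix $Q>10(q+|h|+|\ell|)$.
In the range $h\le r\le Q+\ell-q$ the germ $c_{r,q}$ is nonzero exactly at the two endpoints.
We deduce three facts:
\begin{enumerate}
\item[(a)] $c_{r,s}=0$ if $r,s>h$ and $r+s<Q+\ell$;
\item[(b)] $c_{r,s}\ne0$ if $r>h$, $s\ge q$ and $r+s=Q+\ell$;
\item[(c)] $c_{r,h}$ is nonzero and independent of $r$, for $h<r<Q+\ell-h$.
\end{enumerate}
In fact, for $s\ge q$ Equation~\eqref{eq:expansion} expresses $c_{r,s}$ in terms of $c_{r,q},\ldots,c_{r+s-q,q}$, with last coefficient $\pm1$.
This gives~(b), and~(a) for $s\ge q$.
Then~(a) follows for $r\ge q$ by symmetry, and for $r,s<q$ from Equation~\eqref{eq:Pascal} by descending induction on $r+s$.
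Finally, (c) follows from~(a), because $c_{r,h}-c_{r+1,h}=c_{r,h+1}$ and $c_{q,h}\neq0$.

\begin{lemma}\label{lemma:position}
We have $\ell>h$ and $h\le0$.
\end{lemma}

\begin{proof}
Set $r=\lfloor Q/2\rfloor$.
Suppose first that $\ell\le h$.
Let $s=Q+\ell-r$ and $q\le t\le q+h-\ell$.
By~(a) we have $c_{r,t}=c_{s,t}=0$.
Hence Equation~\eqref{eq:Jacobi}, for indices congruent to $r,s,t$ modulo $Q$, reduces to
\[
c_{r,s}(a,b)\,c_{r+s,t}(a+b,b')=0
\qquad\text{for large $a,b,b'$.}
\]
By~(b) and Lemma~\ref{lemma:arrays}(1) we obtain $c_{r+s,t}=0$, and so $c_{\ell,t}=0$.
Equation~\eqref{eq:expansion} with the variables interchanged expresses $c_{h,q}$ as a combination of these germs $c_{\ell,t}$.
This contradicts $h\in\Sigma$.

Now suppose that $h>0$.
Then $c_{r,2h}=0$ by~(a), while $c_{r,h}$ and $c_{r+h,h}$ are the same nonzero germ by~(c).
Let the array $\theta$ represent it.
Equation~\eqref{eq:Jacobi}, for indices congruent to $r,h,h$ modulo $Q$, becomes
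\[
\theta(a,b)\,\theta(a+b,b')=\theta(a,b')\,\theta(a+b',b)
\qquad\text{for large $a,b,b'$.}
\]
Thus, the weighted shifts of degree $b$ with weights $\theta(\cdot,b)$, for large $b$, commute with each other.
Each is the commutator of the previous one with $S$.
By Lemma~\ref{lemma:commuting}(2) their weights are $p$-periodic, and so the germ of $\theta$ is zero, a contradiction.
\end{proof}

According to~(a) and Lemma~\ref{lemma:position}, we have $c_{r,h+1}=0$ for $h<r<Q$.
If $h<0$ this range includes all residues modulo $Q$, and then $c_{r,q}=0$ for all $r$, by Equation~\eqref{eq:expansion}.
That is false, and so $h=0$.
Consequently, for large $i$ and $b$ we have $c(i,1+Qb)=0$ unless $Q$ divides $i$.
When $Q$ does divide $i$, it follows that
\[
c(i,Q+Qb)=\sum_{l=0}^{Q-1}c(i+l,1+Qb)=c(i,1+Qb).
\]

We compare this with an inflation.
Let an algebra of maximal class have basis $z',e'_1,e'_2,\ldots$ and array $c'$.
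Inflate it with $U=\F e'_1$ and $w=z'$.
The result has maximal class, and the elements $e'_a\otimes\eps^{(s)}$ form a basis as in~\eqref{eq:table}.
The first row of its array takes the value $c'(a,1)$ at $pa$, and vanishes elsewhere.
Starting from $T(Q)$ and doing this $\log_pQ$ times, we obtain a Lie array $\tilde c$, defined for $i,j\ge1$, where $\tilde c(i,1)$ equals $c(i,Q)$ if $Q\mid i$, and zero otherwise.
Applying $\Delta^{Qb}$ we see that $\tilde c(i,1+Qb)$ equals $c(i,Q+Qb)$ if $Q\mid i$, and zero otherwise.
Hence $c$ and $\tilde c$ eventually agree on some row, and have the same germ.
This completes the proof of Lemma~\ref{lemma:tail}.

\subsection{The elements of degree one}\label{subsec:degree_one}
We now prove Proposition~\ref{prop:centralizers}.
For $u\in L_1$ write $[e_i,u]=f(i)e_{i+1}$.
Because $\ad u$ is a derivation, we have
\begin{equation}\label{eq:derivation}
c(i,j)f(i+j)=f(i)c(i+1,j)+f(j)c(i,j+1).
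\end{equation}
Consider the condition
\begin{equation}\label{eq:condition}
c(i,j)=0\quad\text{for all large $i,j$ with $i\not\equiv0$ and $j\equiv1\pmod p$.}
\end{equation}

Suppose first that~\eqref{eq:condition} holds, and set $c'(a,b)=c(pa,pb)$.
For $0\le s,t<p$ and large $a,b$, expanding from row $pb-p+1$ by Equation~\eqref{eq:expansion} gives
\begin{align*}
c(pa-s,pb-t)&=(-1)^s\binom{p-1-t}{s}c(pa,pb-p+1)\\
&=\binom{s+t}{s}c'(a,b).
\end{align*}
In particular, the Lie array $c'$ has nonzero germ.
For $0<s<p$, Equation~\eqref{eq:derivation} at $(pa-s,pb)$ reads
\[
c'(a,b)f(pa+pb-s)=f(pa-s)c'(a,b).
\]
By Lemma~\ref{lemma:arrays}(2), $f(pa-s)$ equals a constant $\kappa_s$ for large $a$.
For $0<s<p-1$, Equation~\eqref{eq:derivation} at $(pa-s,pb-1)$ then gives $(s+1)\kappa_{s+1}=s\kappa_s+\kappa_1$.
Hence all $\kappa_s$ are equal, and $f(i)$ is constant for large $i$ not divisible by $p$.
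Letting $u$ range over a basis of $L_1$ we obtain the conclusion of Proposition~\ref{prop:centralizers}.

Now suppose that~\eqref{eq:condition} fails. We show that $L$ has maximal class, contrary to the hypothesis.
Let $T$ be the algebra of maximal class provided by Lemma~\ref{lemma:tail}, and let $\alpha$ be the first row of its array.
Then $T$ is insoluble.
It is not inflated, for otherwise~\eqref{eq:condition} would hold, as at the beginning of the proof of Proposition~\ref{prop:inflated}.
By Theorem~\ref{thm:CNJ}, $\alpha$ eventually has a period $N$ of one of the three forms listed there, and $N$ is a period of $c$ in each variable when both are large.
The form $p^b$ is excluded because the germ of $c$ is nonzero.
Thus, either $p\nmid N$, or $p=2$ and $N\equiv2\pmod 4$.

For large $m$ we have $u(\ad z)^{m-1}=\mu e_m$ for some $\mu\in\F$, and hence $\Delta^{m-1}f$ eventually equals $\mu\Delta^{m-1}\alpha$.
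Therefore, $\bar f=f-\mu\alpha$ is $p$-periodic.
Both $f$ and $\alpha$ satisfy Equation~\eqref{eq:derivation} for large $i,j$, and so does $\bar f$.
Subtracting its instance at $(i+N,j)$ from that at $(i,j)$, we find that $g(i)=\bar f(i)-\bar f(i+N)$ satisfies
\[
c(i,j)g(i+j)=g(i)c(i+1,j).
\]
By Lemma~\ref{lemma:arrays}(2), $g$ is eventually zero.
Being $p$-periodic and eventually of period $N$, the sequence $\bar f$ is eventually constant, or else $p=2$ and it eventually has period two.
In the latter case Equation~\eqref{eq:derivation}, for large $i$ odd and $j$ even, gives
\[
\bigl(\bar f(i)-\bar f(j)\bigr)c(i,j+1)=0.
\]
As~\eqref{eq:condition} fails, $\bar f$ is eventually constant here too.

We have shown that the germ of $\ad u$ is that of an element of $T_1$.
Both $L$ and $T$ are faithfully represented by germs, and $\dim L_1\ge2$.
Hence $L\cong T$, and Proposition~\ref{prop:centralizers} is proved.

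\subsection{Induction on the coclass}\label{subsec:final}
Let $\F$ be arbitrary again, and let $L$ be insoluble and just infinite, of finite coclass $r>1$.
The adjoint action represents $L$ faithfully by germs, since this is true after extending the field.
By Proposition~\ref{prop:centralizers} and Lemma~\ref{lemma:recognition}, $L$ is an inflation of some graded Lie algebra $G$.
We use the notation $U$, $w$, $I$ of Section~\ref{sec:main}.

We may take $G$ centerless.
In fact, if $g\in I$ is central in $G$ then $g\otimes1$ is central in $L$, and so $g=0$.
Hence, if $G$ has a nonzero center, that is spanned by an element of $G_1\setminus U$.
Adding an element of $U$ to $w$ does not change $L$, and so we may assume $w$ central.
Then $G=I\oplus\F w$, the algebra $I$ is centerless and generated by $U$, and $L\cong W(I)$.
In this case we replace $G$ with $I$.

Now $G$ is insoluble and just infinite, and Equation~\eqref{eq:coclass} together with $r>1$ shows that $\cc(G)<r$.
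Theorem~\ref{thm:main} follows by induction on $r$.

\section{Proof of Theorem~\ref{thm:soluble}}\label{sec:soluble}

Let $(P,V)$ be a point algebra.
Any nonzero graded submodule of $V$ contains $V_i$ for all large $i$.
If $\zeta$ is a nonzero homogeneous central element of $P$, its image is such a submodule, and hence its kernel cannot be one.
Thus $\zeta$ acts bijectively.
In particular, $P$ acts faithfully on every nonzero graded submodule.

\subsection{Point algebras}
We prove assertion~(1) by induction on $\dim P$.
If $\dim P_1=1$ we have the first algebra of~\eqref{eq:basic}, so let $\dim P_1>1$.
Suppose that the hyperplanes $C_{P_1}(V_i)$ coincide for all $i$ outside one residue class modulo $p$.
After a shift, Lemma~\ref{lemma:recognition} shows that $(P,V)$ is an inflation of a point algebra $(G,V')$.
Here $\dim G\le1+\dim I<1+p\dim I=\dim P$, and induction applies.
It remains to show that either this supposition holds, or $(P,V)$ is the second algebra of~\eqref{eq:basic}.

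Extend the field to an uncountable one.
All $z\in P_1$ outside countably many proper subspaces act bijectively, hence as $S$ in a suitable basis.
The centralizer of such $z$ in $P_1$ is one-dimensional, and so $P$ is not abelian.
Take a homogeneous element $f$, of degree $d$, in the second center of $P$ but not in the center.
We may choose $z$ with $[f,z]\ne0$.
Then $[f,z]$ is central, and hence a nonzero multiple of $S^{d+1}$.
It follows that the weights of all homogeneous elements of $P$ have period $d+1$, and that after scaling $f$ has weights $i+s$, for some scalar $s$.

The commutators $[u,f]$ with $u\in P_1$ are multiples of $S^{d+1}$, and so the centralizer $U$ of $f$ in $P_1$ is a hyperplane.
If $u\in U$ has weights $\alpha$, then
\[
\alpha(i)(i+1+s)=(i+s)\alpha(i+d)=(i+s)\alpha(i-1).
\]
Thus $\alpha(i)(i+1+s)$ is independent of $i$.
If $s\in\F_p$ this constant is zero, and so $C_{P_1}(V_i)=U$ outside one residue class, as desired.

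If $s\notin\F_p$, then $U$ is spanned by an element $y$ with weights $1/(i+1+s)$.
For $p=2$ these have period two, and again the centralizers coincide outside one residue class.
Let $p$ be odd.
We have $[y,z]=y^2$ and $[y^2,z]=2y^3\neq0$.
Hence $U=C_{P_1}(P_2)$, which is defined over the original field.
Over that field, $P_1$ therefore has a basis $y,z$ with $y$ bijective and $[y,z]=y^2$.
Identify $V$ with $\F[t,t^{-1}]$ so that $y=t$.
Then $z-t^2\,d/dt$ commutes with $t$, and so is a multiple of $t$.
We have reached the second algebra of~\eqref{eq:basic}.

\subsection{Soluble algebras}
Let $L$ be soluble, just infinite and of finite coclass.
As we saw in Subsection~\ref{subsec:initial}, some tail of $L$ is abelian.
Hence the graded ideal $A$ of elements which centralize some tail has finite codimension.
Choose $m$ so large that $A$ centralizes $L^m$, contains it, and $\dim L_i=1$ for $i\ge m$.
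The nonzero algebra $P=L/A$ acts faithfully on each tail contained in $L^m$.
A nonzero homogeneous central element $\zeta$ of $P$ therefore acts injectively on $L^m$.
Inverting $\zeta$ we obtain a module $V\supseteq L^m$ such that $(P,V)$ is a point algebra.

Lift $\zeta$ to a homogeneous element $\tilde\zeta$ of $L$.
For $Q\ge m$ the map $(\ad\tilde\zeta)^Q$ is a derivation of $L$ with values in $L^m$. Hence
\[
u\mapsto (u+A)+u(\ad\tilde\zeta)^Q\zeta^{-Q}
\]
is a graded homomorphism from $L$ to $P\ltimes V$.
It is the identity on $L^m$, and so it is injective.
The image of $L_1$ projects onto $P_1$.
It does not have the excluded form, because a subspace of that form generates the finite-dimensional subalgebra $\{u+vu:u\in P\}$.

Conversely, let $L$ be generated by a subspace as in assertion~(2).
Then $L$ projects onto $P$, and $L\cap V$ is a graded submodule.
If this is zero, $L$ is the graph of a derivation $\delta\colon P\to V$ of degree zero.
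With $\zeta$ a nonzero homogeneous central element of $P$, the relation $[u,\zeta]=0$ gives $(u\delta)\zeta=(\zeta\delta)u$.
Thus $u\delta=vu$ with $v=(\zeta\delta)\zeta^{-1}\in V_0$, which is the excluded case.
Hence $L$ contains $V_i$ for all large $i$, and so it is soluble and of finite coclass.
A central element of $L$ lies in $V$, because $P$ is faithful on $L\cap V$, and it is then zero, because $V_iP_1\ne0$ for all $i$.
Therefore $L$ is just infinite, and Theorem~\ref{thm:soluble} is proved.

\begin{thebibliography}{CMN97}

\bibitem[AJM08]{AJM}
M.~Avitabile, G.~Jurman, and S.~Mattarei, \emph{The structure of thin Lie algebras up to the second diamond}, arXiv:0812.1250.

\bibitem[Blo69]{Block}
R.~E. Block, \emph{Determination of the differentiably simple rings with a minimal ideal}, Ann. of Math. (2) \textbf{90} (1969), 433--459.

\bibitem[Car01]{Car}
C.~Carrara, \emph{(Finite) presentations of the Albert-Frank-Shalev Lie algebras}, Boll. Unione Mat. Ital. Sez. B (8) \textbf{4} (2001), 391--427.

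\bibitem[CMN97]{CMN}
A.~Caranti, S.~Mattarei, and M.~F. Newman, \emph{Graded Lie algebras of maximal class}, Trans. Amer. Math. Soc. \textbf{349} (1997), 4021--4051.

\bibitem[CN00]{CN}
A.~Caranti and M.~F. Newman, \emph{Graded Lie algebras of maximal class. II}, J. Algebra \textbf{229} (2000), 750--784.

\bibitem[CVL00]{CVL00}
A.~Caranti and M.~R. Vaughan-Lee, \emph{Graded Lie algebras of maximal class. IV}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{29} (2000), 269--312.

\bibitem[CVL03]{CVL03}
A.~Caranti and M.~R. Vaughan-Lee, \emph{Graded Lie algebras of maximal class. V}, Israel J. Math. \textbf{133} (2003), 157--175.

\bibitem[IMS21]{IMS}
V.~Iusa, S.~Mattarei, and C.~Scarbolo, \emph{Graded Lie algebras of maximal class of type $p$}, J. Algebra \textbf{588} (2021), 77--117.

\bibitem[Jur04]{Ju:BZ}
G.~Jurman, \emph{A family of simple Lie algebras in characteristic two}, J. Algebra \textbf{271} (2004), 454--481.

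\bibitem[Jur05]{Ju:maximal}
G.~Jurman, \emph{Graded Lie algebras of maximal class. III}, J. Algebra \textbf{284} (2005), 435--461.

\bibitem[Jur10]{Ju:presentations}
G.~Jurman, \emph{(Finite) presentations of Bi-Zassenhaus loop algebras}, arXiv:1004.1482.

\bibitem[LG94]{LG}
C.~R. Leedham-Green, \emph{The structure of finite $p$-groups}, J. London Math. Soc. (2) \textbf{50} (1994), 49--67.

\bibitem[LGM02]{LGM}
C.~R. Leedham-Green and S.~McKay, \emph{The structure of groups of prime power order}, Oxford University Press, Oxford, 2002.

\bibitem[LGN80]{LGN}
C.~R. Leedham-Green and M.~F. Newman, \emph{Space groups and groups of prime-power order. I}, Arch. Math. (Basel) \textbf{35} (1980), 193--202.

\bibitem[MH38]{MH}
M.~Morse and G.~A. Hedlund, \emph{Symbolic dynamics}, Amer. J. Math. \textbf{60} (1938), 815--866.

\bibitem[MU22]{MU}
S.~Mattarei and S.~Ugolini, \emph{Graded Lie algebras of maximal class of type $n$}, J. Algebra \textbf{593} (2022), 142--177.

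\bibitem[RS94]{RS}
D.~M. Riley and J.~F. Semple, \emph{The coclass conjectures for restricted Lie algebras}, Bull. London Math. Soc. \textbf{26} (1994), 431--437.

\bibitem[Sha94a]{Sha:max}
A.~Shalev, \emph{Simple Lie algebras and Lie algebras of maximal class}, Arch. Math. (Basel) \textbf{63} (1994), 297--301.

\bibitem[Sha94b]{Sha:coclass}
A.~Shalev, \emph{The structure of finite $p$-groups: effective proof of the coclass conjectures}, Invent. Math. \textbf{115} (1994), 315--345.

\bibitem[SZ97]{SZ}
A.~Shalev and E.~I. Zelmanov, \emph{Narrow Lie algebras: a coclass theory and a characterization of the Witt algebra}, J. Algebra \textbf{189} (1997), 294--331.

\end{thebibliography}

\end{document}
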